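\documentclass[a4paper]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}
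\newcommand{\eps}{\varepsilon}

\title{Lattice Isometries and Projective K3 Surfaces:\\
Salem Numbers of Degree $20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takada realized every Salem number $\lambda$ of degree $20$ on a nonprojective
K3 surface. This article treats the projective case. We show that the square
condition of Gross and McMullen is necessary and sufficient there, as soon as one
value of the minimal polynomial exceeds $c_\eps\lambda^\eps$ in absolute value, and
that some hypothesis of this kind is needed. This gives the asymptotic number of
projectively realizable Salem numbers of degree $20$. We also realize every Salem
number of degree $4$, and all but finitely many of degree $12$, on projective K3 surfaces.
\end{abstract}

\section{Introduction}
For which Salem numbers $\lambda$ is $\log\lambda$ the topological entropy of an
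automorphism $\varphi$ of a complex K3 surface $\cX$? As in \cite{Ta23}, we call such a
number \textit{projectively} or \textit{nonprojectively realizable}, according to
the type of $\cX$. The \textit{multiplier} of $\varphi$ is the scalar by which it acts
on the holomorphic $2$-form. The lattice $H^2(\cX,\bZ)$ is a \textit{K3 lattice}, that is,
it is even and unimodular of signature $(3,19)$. This imposes a condition on the characteristic
polynomial $F$ of $\varphi^*$, found by Gross and McMullen \cite{GM02}
(see also \cite[Corollary 4.3]{Ta23}):
\begin{equation}\label{eq:Sq}
\text{each of $|F(1)|$, $|F(-1)|$ and $-F(1)F(-1)$ is a square.}\tag{Square}
\end{equation}

The nonprojective case is by now well understood. Bayer-Fluckiger and Taelman
\cite{BT20} showed that \eqref{eq:Sq} is the exact criterion in degree $22$.
Bayer-Fluckiger \cite{Ba22} realized all Salem numbers of degree $4,6,8,12,14$ and $16$,
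and Takada \cite[Theorem 1.3]{Ta23} all those of degree $20$.
Criteria for the degrees $10$ and $18$ are given in \cite{Ba22,Ta24}.
In these works the Picard lattice is negative definite, so an isometry can be corrected
by reflections until it preserves a K\"ahler cone, with no effect on $\lambda$.

On a projective surface such a correction changes $\lambda$ in general. McMullen \cite{Mc16} described
the difficulty in terms of \textit{obstructing roots}, and gave a method for testing one
Salem number at a time. He found, among other things, that the smallest Salem number
of degree $20$ is not projectively realizable. Brandhorst \cite{Br20} proved
that every Salem number of degree at most $20$ has a projectively realizable power.
We know of no earlier arithmetic criterion in degree $20$ for $\lambda$ itself.
Our main result is such a criterion.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is a constant $c_\eps$ with the following property.
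Let $\lambda$ be a Salem number of degree $20$ with minimal polynomial $S$, let
$\zeta$ be a root of unity of order $1,2,3,4$ or $6$, and put
$F(X)=S(X)(X-\zeta)(X-\bar\zeta)$. Assume that $|S(\zeta)|\geq c_\eps\lambda^\eps$.
Then some projective K3 surface has an automorphism with entropy $\log\lambda$ and
multiplier $\zeta$ if and only if $F$ satisfies \eqref{eq:Sq}.
\end{theorem}

No other multiplier can occur, and the necessity of \eqref{eq:Sq} does not use the
assumption on $S(\zeta)$. The condition \eqref{eq:Sq} holds for some $\zeta$ exactly when
\begin{equation}\label{eq:Pr}
\text{$|S(1)|$ or $|S(-1)|$ is a square, or both are twice a square,}\tag{Proj}
\end{equation}
and then it holds for one of $\zeta=1,-1,\sqrt{-1}$. Hence we obtain:

\begin{corollary}
Let $\lambda$ and $S$ be as above, and assume that $|S(1)|$, $|S(-1)|$ and
$|S(\sqrt{-1})|$ are at least $c_\eps\lambda^\eps$. Then $\lambda$ is projectively
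realizable if and only if \eqref{eq:Pr} holds.
\end{corollary}

These values are typically of the order of $\lambda$, so the assumption excludes few
numbers. It cannot be dropped, even at the cost of finitely many exceptions.
The next theorem makes both statements precise. For comparison, the number of all Salem
numbers $\lambda\leq A$ of degree $20$ has order $A^{10}$, see \cite{GG20}.

\begin{theorem}\label{th:count}
Consider the Salem numbers $\lambda\leq A$ of degree $20$, and let $A\to\infty$.
\begin{enumerate}
\item The number of projectively realizable ones is asymptotic to $\kappa A^{19/2}$
for a constant $\kappa>0$.
\item The number of those which satisfy \eqref{eq:Pr} but are not projectively
realizable is $\gg A^8$, and is $\ll A^{17/2+\eps}$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Our construction of lattices applies whenever the degree is $4$ modulo $8$.
In the two lower degrees no square condition remains.

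\begin{theorem}\label{th:low}
Every Salem number of degree $4$ is projectively realizable, and so are all but
finitely many Salem numbers of degree $12$.
\end{theorem}

We do not compute $c_\eps$ or the exceptions in degree $12$. We also do not know whether
$c_\eps\lambda^\eps$ can be replaced by an absolute constant in Theorem \ref{th:main}.

Finally we return to the nonprojective case. It is suggested in \cite{Ba22,Ta24} that
Takada's theorem also holds in degree $10$. The following conditional result points
the other way.

\begin{theorem}\label{th:ten}
Assume Schinzel's Hypothesis H. Then infinitely many Salem numbers of degree $10$
are not nonprojectively realizable.
\end{theorem}

The proof of Theorem \ref{th:main} has two parts. First we construct a K3 lattice
with an isometry, whose Picard lattice carries a second invariant integral bilinear
form, in general not symmetric, of much smaller determinant. Then we move the lattice
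by ideal classes of $\bQ(\lambda)$, and use the second form to show that one of the
resulting lattices has no obstructing root.
Several ingredients come from earlier work. Trace forms and their twists are used in
\cite{GM02,Mc02}, related Bezoutian forms are studied in \cite{JR14}, and the auxiliary
factor $(X-1)(X+1)$ is that of \cite{Ta23}. For $\zeta=1$ the second form is a Seifert form
in the sense of knot theory. Averaging over a genus to remove short vectors goes back
to Siegel, and to Conway and Thompson. Brandhorst \cite{Br20} excluded
obstructing roots when the determinant of the Picard lattice exceeds $4|\disc S|$.
That bound is typically a high power of $\lambda$, whereas in degree $20$ the determinant is $O(\lambda^2)$.

In \S\ref{sec:lat} we fix notation and recall three standard operations on lattices.
The lattices we need are constructed in \S\ref{sec:cyc}, and the averaging is carried
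out in \S\ref{sec:mean}, where Theorem \ref{th:mean} is the key estimate.
The theorems above are proved in \S\ref{sec:K3}.

\section{Lattices and twists}\label{sec:lat}

\subsection{Notation}
Let $\lambda$ be a Salem number of degree $d=2n$ with $4\leq d\leq20$, and $S$ its minimal
polynomial. The \textit{trace polynomial} $R\in\bZ[Y]$ is defined by
$S(X)=X^nR(X+X^{-1})$. Its roots are
\[ \tau=\lambda+\lambda^{-1}>2>\tau_1>\dots>\tau_{n-1}>-2. \]
We put $E=\bQ(\lambda)\subset\bR$ and $k=\bQ(\tau)$, and write $x\mapsto\bar x$ for the
involution of $E/k$. Let $\cO$ be the ring of integers of $E$, $\fD$ the different of
$E/\bQ$, and $d_E,d_k$ the absolute values of the discriminants.
The absolute norm of an ideal of $E$ or of $k$ is denoted by $\N$.
The $l$-th cyclotomic polynomial is $\Phi_l$, and for $l\geq3$ its trace polynomial is $\Psi_l$.

Implied constants depend at most on $\eps$, which may change from line to line.
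By Northcott's theorem $\lambda$ is bounded away from $1$. We have
$d_E\leq|\disc S|\leq\lambda^{O(1)}$, and an integral ideal of norm at most
$\lambda^{O(1)}$ has $\ll\lambda^\eps$ divisors.

An inner product is denoted by $b$, and $q(z):=b(z,z)/2$. Unless otherwise said, a lattice
in a $\bQ$-vector space has full rank. We write $\widehat L=L\otimes\widehat\bZ$.

\subsection{Three operations}
The first operation is a form of Kneser's neighbor construction.

\begin{lemma}\label{lem:nb}
Let $\Lambda$ be an even unimodular lattice in $V$, and $M\subset V$ a finitely generated
subgroup with $q(M)\subset\bZ$. Then
$\Lambda_M:=M+\{z\in\Lambda\mid b(z,M)\subset\bZ\}$
is an even unimodular lattice. It is preserved by every isometry preserving $\Lambda$ and $M$.
\end{lemma}
\begin{proof}
It is clearly even. The second summand is the dual of $M+\Lambda$. So the dual of
$\Lambda_M$ consists of the vectors $m+z$ with $m\in M$, $z\in\Lambda$ and
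$b(z,M)\subset\bZ$, and equals $\Lambda_M$.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $\Lambda$ be an even unimodular lattice in an orthogonal sum $V_1\oplus W$, where $W$
is a positive definite line, and let $t$ be an isometry of $\Lambda$ acting on $W$ by a sign.
Then there are a negative definite space $W'$ of dimension $7$ and an even unimodular lattice
in $V_1\oplus W'$ with the same projection to $V_1$ as $\Lambda$. This lattice is stable under
$t$, if $t$ acts on $W'$ by the same sign.
\end{lemma}
\begin{proof}
Let $\Lambda\cap W=\bZ w$. The negative definite $E_8$-lattice has a primitive vector $w'$ with
$q(w')=-q(w)$. Its orthogonal complement has the same discriminant form as $\bZ w$, so it
can be glued to $\Lambda\cap V_1$ in place of $\bZ w$, see \cite[\S\S1.5, 1.6]{Ni80}.
The isometry acts on all the discriminant groups involved by the given sign.
Both projections equal the dual of $\Lambda\cap V_1$.
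\end{proof}

Let $K$ be $E$ or a cyclotomic field of degree at least $2$, and $K_0$ the fixed field of
its involution. For $\mu\in K_0^\times$ put $b_\mu(x,y)=\Tr_{K/\bQ}(\mu x\bar y)$.
Over $\bR$, each real place of $K_0$ which becomes complex in $K$ contributes a definite
plane, whose sign is that of $\mu$. For $K=E$ the remaining place contributes a plane
of signature $(1,1)$.

Suppose that $(K,b_\mu)$ is an orthogonal summand of $V$, and that an isometry $t$ of
a lattice $\Lambda\subset V$ acts on $K$ by multiplication. We let a finite idele $g$ of
$K$ act by multiplication on this summand and trivially on its complement, and put
$g\Lambda:=V\cap g\widehat\Lambda$. This lattice is again $t$-stable.

\begin{lemma}\label{lem:sign}
The signs of any even number of the above definite planes can be reversed, without changing
the isomorphism class of $(\widehat\Lambda,b,t)$.
\end{lemma}
\begin{proof}
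By \cite[71:19, 71:19a]{OM73}, there is $a\in K_0^\times$ which fails to be a local norm
from $K$ exactly at the chosen real places. Take a finite idele $g$ with $ag\bar g=1$, and
replace $(\mu,\Lambda)$ by $(a\mu,g\Lambda)$. Then $g$ is the required isomorphism.
\end{proof}

\section{Unimodular lattices with a cyclic vector}\label{sec:cyc}
In this section $d\equiv4\bmod8$. Let $(\Phi,\Psi)$ be either $(1,1)$ or $(\Phi_l,\Psi_l)$
with $l\geq3$. Put $m=\deg\Psi$, and let $\eta=\pm1$ be the sign of $\prod_{i=1}^{n-1}\Psi(\tau_i)$.
We consider
\[ V:=\bQ[X]/\bigl((X^2-1)S\Phi\bigr)=E\oplus V_\Phi\oplus W_+\oplus W_-, \]
where $V_\Phi=\bQ[X]/(\Phi)$ and $W_\pm=\bQ[X]/(X\mp1)$. Let $t$ be multiplication by $X$,
and set $H(Y)=(Y^2-4)R(Y)\Psi(Y)$.

\begin{proposition}\label{prop:cyc}
There are a $t$-invariant inner product on $V$ and a $t$-stable even unimodular lattice
$\Lambda\subset V$ with the following properties.
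\begin{enumerate}
\item The inner product on $E$ is $b_\mu$ for some $\mu\in k^\times$, and has signature $(1,d-1)$.
\item The form $q$ represents $\eta|S(1)\Phi(1)|$ on $W_+$, and
$(-1)^m\eta|S(-1)\Phi(-1)|$ on $W_-$.
\item If $m=1$ or $5$, or if $m=4$ and $\eta=-1$, then $V_\Phi$ has signature $(2,2m-2)$.
\item We have $\Lambda\cap(\ker C(t))^\perp=C(t)\Lambda$ for $C=X-1$, $X+1$ and $\Phi$.
\item If $x$ lies in the projection of $\Lambda$ to $E$, then $\mu x\bar x\in H'(\tau)^{-1}\bZ[\tau]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s=n+m+1$, so that $\dim V=2s$ and $\deg H=s+1$. For $f\in\bQ[Y]$ put
\[ \ell(f)=\sum_{H(a)=0}\frac{f(a)}{H'(a)}. \]
By Lagrange interpolation, $\ell(f)$ is the coefficient of $Y^s$ in the remainder of $f$ modulo $H$.
The involution $X\mapsto X^{-1}$ of $V$ has fixed algebra $\bQ[Y]/(H)$, where $Y=X+X^{-1}$.
Define $q(z)=-\eta\,\ell(z\bar z)$, and let $\Lambda$ be the image of $\bZ[X]$.
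Then $b(X^i,X^j)=-\eta\,\ell(X^{i-j}+X^{j-i})$ is an integer, which is $0$ for $|i-j|<s$ and
$-\eta$ for $|i-j|=s$. The Gram matrix of $1,X,\dots,X^{2s-1}$ therefore has two zero
diagonal blocks, and two triangular off-diagonal blocks of determinant $\pm1$.
So $\Lambda$ is even and unimodular.

We have $\mu=-\eta/H'(\tau)$, which gives (v). Property (ii) follows from
$H'(\pm2)=\pm4R(\pm2)\Psi(\pm2)$ and $R(2)<0<R(-2)$.
The sublattice $C(t)\Lambda$ spans $(\ker C(t))^\perp$, and it is primitive because
$\Lambda/C(t)\Lambda=\bZ[X]/(C)$ is torsion free. This gives (iv).
These properties are not affected by the operation of Lemma \ref{lem:sign}.

The sign of $\mu$ at $\tau_i$ is that of $(-1)^i\eta\Psi(\tau_i)$. The product of these
$n-1$ signs is $(-1)^{n(n-1)/2}\eta^n=-1$, since $n\equiv2\bmod4$.
As $n-1$ is odd, an even number of them are positive. Reversing those gives (i).

The index (positive minus negative dimension) of $V$ is divisible by $8$, and that of $E$
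is $2-d\equiv-2$. So the index of $V_\Phi$ is $2-\eta(1+(-1)^m)$ modulo $8$.
In the cases listed in (iii) this is congruent to $4-2m$. Each reversal changes the index
by $4$, so an even number of reversals in $V_\Phi$ gives (iii).
\end{proof}

Property (iv) yields the second bilinear form mentioned in the introduction.

\begin{lemma}\label{lem:second}
Let $l\in\{1,2,3,4,6,15\}$. Take $\Lambda$ as above, with $\Phi=1$ if $l\leq2$ and
$\Phi=\Phi_l$ otherwise. Put $T=\ker\Phi_l(t)$ and write $T^\perp=E\oplus W$, so that
$W$ is $W_-$, $W_+$ or $W_+\oplus W_-$.
\begin{enumerate}
\item The form $b(\Phi_l(t)^{-1}z,z')$ on $T^\perp$ is integral on $\Lambda\cap T^\perp$.
\item Let $M$ be a $t$-stable even lattice in $W$, and $L$ the projection of
$\Lambda_M\cap T^\perp$ to $E$. Put $\gamma=12|\det M|\,\mu/\Phi_l(\lambda)$.
Then $\gamma\cO=\bar\gamma\cO$, and $\Tr_{E/\bQ}(\gamma x\bar y)$ is integral on $L$.
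\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $z=\Phi_l(t)z_1$ with $z_1\in\Lambda$, and the value in question is $b(z_1,z')$.

(ii) The first claim holds because $\Phi_l(\lambda)/\Phi_l(\lambda^{-1})$ is a unit.
An element of $L$ is the $E$-component of a vector of $\Lambda\cap T^\perp$ whose
$W$-component lies in the dual $M^\vee$. On $W$, the operator $\Phi_l(t)^{-1}$ is $\pm1/2$ if $l\leq2$, and is
$\Phi_l(-t)/(\Phi_l(1)\Phi_l(-1))$ otherwise. In each case $12\Phi_l(t)^{-1}$ preserves
$M^\vee$. Since $|\det M|\,b$ is integral on $M^\vee$, the claim follows from (i).
\end{proof}

\section{Short vectors and ideal classes}\label{sec:mean}
Fix $\mu\in k^\times$. We call $x\in E^\times$ \textit{short} if every conjugate of
$\mu x\bar x$ lies in $[-1,1]$. This property is invariant under the group
$\langle\lambda\rangle$. Let $G$ be the group of finite ideles $g$ of $E$ with $g\bar g=1$, and put
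\[ G_0=G\cap\widehat\cO^\times,\qquad E^1=G\cap E^\times,\qquad h=[G:E^1G_0],\qquad r_0=d_E/d_k^2. \]
Thus $r_0$ is the norm of the discriminant of $E/k$.
The Haar measure of $G$ is normalized by $\vol G_0=1$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:class}
We have $h\gg\lambda^{-\eps}(d_kr_0)^{1/2}$ and $[E^1\cap G_0:\langle\lambda\rangle]\ll\lambda^\eps$.
\end{lemma}
\begin{proof}
The group $G/G_0$ is that of the ideals $\fA\bar\fA^{-1}$. So the class group of $E$ maps onto
$G/E^1G_0$. By Hilbert's Theorem 90, the kernel consists of the classes of self-conjugate ideals.
Its order is at most $2^jh_k\ll\lambda^\eps h_k$, where $j$ is the number of ramified primes of
$E/k$ and $h_k$ is the class number. The units of $k$ together with $\lambda$ generate
a subgroup of finite index of $\cO^\times$, so the regulators satisfy
$\mathrm{Reg}_E\ll\mathrm{Reg}_k\log\lambda$.
The Brauer--Siegel theorem for fields of bounded degree \cite[Chapter XVI]{La94} now gives
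\[ h\gg\lambda^{-\eps}\frac{h_E\mathrm{Reg}_E}{h_k\mathrm{Reg}_k}\gg\lambda^{-\eps}(d_E/d_k)^{1/2}. \]
By the unit theorem, $E^1\cap G_0=\{\pm1\}\times\langle u\rangle$ for some $u>1$.
The conjugates of $u$ other than $u^{\pm1}$ lie on the unit circle, so $u$ is bounded away from $1$
by Northcott's theorem. The index is $2\log\lambda/\log u$.
\end{proof}

We use standard facts on successive minima, for which see \cite[Chapter VIII]{Ca59}.

\begin{lemma}\label{lem:gon}
\begin{enumerate}
\item Let $\fb$ be a fractional ideal of $k$. In any coset of $\fb$ in $k$, the number of
$y$ such that all conjugates of $\mu y$ lie in $[-1,1]$ is
$\ll d_k^{1/2}\bigl(1+(d_k\N(\mu\fb))^{-1}\bigr)$.
\item Let $L_0\subset L_1$ be lattices in a definite space of dimension at most $20$, with
$b(L_0,L_1)\subset\bZ$. The number of $w\in L_1$ with $|q(w)|\leq1$ is $\ll[L_1:L_0]^{1/2}$.
\end{enumerate}
\end{lemma}
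\begin{proof}
(i) We may assume $\mu=1$. Put $\rho=\max\{1,(d_k\N\fb)^{1/n}\}$. A nonzero element of the
dual lattice of $\fb\subset\bR^n$ has norm at least $\rho^{-n}$ in absolute value, and so
length at least $\rho^{-1}$. By the transference theorem, $\fb$ has a basis of vectors of length
$\ll\rho$. Hence a coset has $\ll\rho^n/(d_k^{1/2}\N\fb)$ points in $[-\rho,\rho]^n$.

(ii) Passing to a subspace, we may assume that these $w$ span the space. Their number is then
$\ll1/v_1$, where $v_i$ is the covolume of $L_i$. The determinant of the pairing of $L_0$
with $L_1$ is a nonzero integer, so $[L_1:L_0]v_1^2=v_0v_1\geq1$.
\end{proof}

\subsection{The mean value estimate}
Let $\gamma\in E^\times$ satisfy $\gamma\cO=\bar\gamma\cO$, and put
\[ \fG=(\gamma\fD)^{-1},\qquad Q=|\N_{E/\bQ}(\mu/\gamma)|^{1/2}. \]
A fractional ideal $\fA$ satisfies $\Tr_{E/\bQ}(\gamma\fA)\subset\bZ$ if and only if $\fA\subset\fG$.
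Let $r$ be the product of the norms of those primes of $E$ which are ramified over $k$ and at
which $\fG$ has odd valuation. Then $r$ divides $r_0$.
The lattice in the next theorem need not be a module over $\cO$, or over the integers of $k$.

\begin{theorem}\label{th:mean}
Let $W$ be a negative definite space with $0\leq\dim W\leq20$. Let $P$ be a lattice in
$E\oplus W$ which is stable under $(x,w)\mapsto(\lambda x,\pm w)$ for one choice of the sign.
Assume that $Q\geq1$, and that
\[ \beta\bigl((x,w),(y,w')\bigr):=\Tr_{E/\bQ}(\gamma x\bar y)+b(w,w') \]
is integral on $P$. For $g\in G$, let $\nu(g)$ be the number of $\langle\lambda\rangle$-orbits
of short $x$ such that $(x,w)\in gP$ for some $w$ with $|q(w)|\leq1$. Then for some $g\in G$ we have
\[ \nu(g)\ll\lambda^\eps\bigl((r/r_0)^{1/2}+Q^{-1}\bigr). \]
\end{theorem}
\begin{proof}
Let $Z$ be the set of finite ideles $x$ such that $(x,w)\in\widehat P$ for some $w\in W$ with
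$|q(w)|\leq1$. Let $y$ range over the values $x\bar x$ of short elements, and for each $y$ choose
$x_y\in E$ with $x_y\bar x_y=y$. The other solutions form the set $E^1x_y$.
Let $g_1,\dots,g_h$ represent $G/E^1G_0$. The cosets $eg_i^{-1}G_0$ with
$e\in E^1/\langle\lambda\rangle$ cover $G$ exactly $[E^1\cap G_0:\langle\lambda\rangle]$ times. Therefore
\begin{equation}\label{eq:mean}
\frac1h\sum_{i=1}^h\int_{G_0}\nu(g_ig)\,dg
=\frac{[E^1\cap G_0:\langle\lambda\rangle]}{h}\sum_y\vol\{g\in G\mid gx_y\in Z\}.
\end{equation}
We estimate the right-hand side by dividing $Z$ into congruence classes.

Let $L$ be the projection of $P$ to $E$, and $\fL=\cO L$. We have $(\disc S)\fL\subset L$ and
$S(\pm1)L\subset(\lambda\mp1)L\subset P$. Hence $f\fL\bar\fL\subset\fG$ for the integer
$f=|S(\pm1)|(\disc S)^2\leq\lambda^{O(1)}$. To $x\in Z$, with fractional ideal $(x)$, we attach
the ideals $\fM$ and $\fc$ given by
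\[ \fM=(x)+f\fL,\qquad \fM\bar\fM+\fG=\fc^{-1}\fG, \]
and the class $\xi$ of $x$ in $\fM/\fc\fM$.
Since $f\fL\subset\fM\subset\fL$, there are $\ll\lambda^\eps$ possibilities for $\fM$.
The ideal $\fc$ depends only on $\fM$. It is integral and self-conjugate, it divides $f$, and
$\fc\fM\bar\fM\subset\fG$, with equality at the primes dividing $\fc$.
For the valuation $v$ at such a prime we have $v(\fM\bar\fM)<v(\fG)\leq v(f\fL\bar\fM)$, and so
$v(x)=v(\fM)$. Thus $\xi$ generates the $\cO$-module $\fM/\fc\fM$. We now fix $\fM$.
\smallskip

\textit{\textup{Claim 1:} The number of classes $\xi$ which occur is $\ll(\N\fc)^{1/2}$.}
The form $\Tr_{E/\bQ}(\gamma x\bar x')$ induces a perfect $\bQ/\bZ$-valued pairing on $\fM/\fc\fM$.
Put $P_\fM=P\cap(\fM\oplus W)$, and let $B_1$ and $B_0$ be the images of $P_\fM$ and
$P_\fM\cap E$ in $\fM/\fc\fM$. They pair trivially because $\beta$ is integral, so
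$|B_0||B_1|\leq\N\fc$.

Let $L_1$ be the projection of $P_\fM$ to $W$. Sending $w$ to the class of any $x$ with
$(x,w)\in P_\fM$ defines a surjection $L_1\to B_1/B_0$. Let $L_0$ be its kernel.
Each $w\in L_0$ comes from some $(x,w)\in P_\fM$ with $x\in\fc\fM$, so the integrality of
$\beta$ gives $b(L_0,L_1)\subset\bZ$. A class $\xi$ which occurs lies in the coset of $B_0$
attached to some $w\in L_1$ with $|q(w)|\leq1$. By Lemma \ref{lem:gon} (ii), the number of such
classes is $\ll|B_0|[B_1:B_0]^{1/2}\leq(\N\fc)^{1/2}$.
\smallskip

\textit{\textup{Claim 2:} For a given $\xi$, the number of $y$ such that $Gx_y$ meets
$\xi+\fc\widehat\fM$ is $\ll d_k^{1/2}(1+(r_0/r)^{1/2}Q^{-1})$.}
Represent $\xi$ by an element of $\fM$. As $\fc\fM\bar\fM\subset\fG$, such a $y$ is congruent
to $\xi\bar\xi$ modulo the ideal $\fb=\fG\cap k$ of $k$. We have $(\N\fb)^2=r\N\fG$, and so
$d_k\N(\mu\fb)=Q(r/r_0)^{1/2}$. Now apply Lemma \ref{lem:gon} (i).
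\smallskip

\textit{\textup{Claim 3:} For given $\xi$ and $y$, the set of $g\in G$ with
$gx_y\in\xi+\fc\widehat\fM$ has volume $\ll\lambda^\eps(r/\N\fc)^{1/2}$.}
For such a $g$, the integral ideal $(gx_y)\fM^{-1}$ determines $gG_0$. It divides
$y(\fM\bar\fM)^{-1}$, whose norm is at most $\N(fy\fG^{-1})\leq f^dd_EQ^{-2}\leq\lambda^{O(1)}$.
So the set meets $\ll\lambda^\eps$ cosets of $G_0$. Since $\xi$ is a generator, it meets each
of them in volume $1/|J|$, where $J$ is the image of $G_0$ in $(\cO/\fc)^\times$.

The group $J$ contains $u/\bar u$ for all $u\in(\cO/\fc)^\times$, and
$|(\cO/\fc)^\times|\gg\lambda^{-\eps}\N\fc$. If $u=\bar u$, then $2u=u+\bar u$ is represented by
an integer of $k$. Hence there are at most $2^d\N(\fc\cap k)$ such $u$.
At a ramified prime dividing $\fc$, the valuations of $\fc$ and $\fG$ have the same parity,
so $\N(\fc\cap k)^2\leq r\N\fc$. It follows that $|J|\gg\lambda^{-\eps}(\N\fc/r)^{1/2}$, as claimed.
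\smallskip

When the three bounds are multiplied, $\N\fc$ cancels. Summing over $\fM$, we find that the sum
over $y$ in \eqref{eq:mean} is $\ll\lambda^\eps d_k^{1/2}(r^{1/2}+r_0^{1/2}Q^{-1})$.
By Lemma \ref{lem:class}, the mean value of $\nu$ satisfies the asserted bound.
\end{proof}

For $W=0$ we can get rid of the term $r/r_0$, by using the multiples of a short vector.

\begin{corollary}\label{cor:mean}
For every $\eps>0$ there is a constant $c'_\eps$ with the following property.
Let $L\subset E$ be a $\lambda$-stable lattice on which $\Tr_{E/\bQ}(\gamma x\bar y)$ is integral.
If $Q\geq c'_\eps\lambda^\eps$, then $gL$ has no short element for some $g\in G$.
\end{corollary}
\begin{proof}
Put $I=\lfloor Q^{1/d}\rfloor$, and apply Theorem \ref{th:mean} with $\mu/I^2$ in place of $\mu$.
This replaces $Q$ by $Q/I^d\geq1$. We obtain $g$ such that $gL$ has $\ll\lambda^{\eps/d}$ orbits
of elements which are short for $\mu/I^2$. If $x\in gL$ is short for $\mu$, then $x,2x,\dots,Ix$
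lie in $I$ distinct such orbits. This is impossible when $c'_\eps$ is large.
\end{proof}

\section{Automorphisms of K3 surfaces}\label{sec:K3}

\subsection{Lifting}\label{ss:lift}
Let $\Lambda$ be a K3 lattice with an isometry $t$. Assume that $\Lambda\otimes\bQ$ has a
$t$-stable orthogonal decomposition $E\oplus W\oplus T$ such that
\begin{itemize}
\item $t$ acts on $E$ by $\lambda$, and the inner product there is $b_\mu$, of signature $(1,d-1)$;
\item $W$ is negative definite;
\item $t$ acts on $T$ by a sign, or with an irreducible cyclotomic characteristic polynomial.
\end{itemize}
Put $P=\Lambda\cap T^\perp$. A \textit{root} is a vector $(x,w)\in P$ with $q(x,w)=-1$.
We call it \textit{obstructing} if the real number $\mu x\bar x$ is negative.
These are the obstructing roots of \cite{Mc16} which are not cyclic. For such a root, all conjugates
of $\mu x\bar x$ are negative and
\begin{equation}\label{eq:root}
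\Tr_{k/\bQ}(\mu x\bar x)+q(w)=-1.
\end{equation}
In particular $x$ is short and $|q(w)|\leq1$.
For $g\in G$, the lattice $g\Lambda$ is again a K3 lattice satisfying the above assumptions,
with $gP$ in place of $P$.

\begin{proposition}[cf.\ \cite{Mc16}]\label{prop:lift}
If $P$ has no obstructing root, then $\lambda$ is projectively realizable.
If moreover $\dim T=2$, then either eigenvalue of $t|_T$ can be taken as the multiplier.
\end{proposition}
\begin{proof}
The positive part of $T$ has dimension $2$. Choose an eigenvector $\omega\in T\otimes\bC$
with $b(\omega,\omega)=0$ and $b(\omega,\bar\omega)>0$, very general if $t|_T=\pm1$.
Then no nonzero vector of $T$ is orthogonal to $\omega$. So $\omega$ defines a $t$-invariant
Hodge structure with Picard lattice $P$.

Let $\Gamma$ be the intersection of the positive cone with the real plane belonging to the eigenvalues
$\lambda^{\pm1}$. It is connected and $t$-stable. The projection of a root $(x,w)$ to this
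plane has $q$-value $\mu x\bar x$, which is positive unless $x=0$. Hence the only walls meeting
$\Gamma$ are those of the roots in $W$, and these contain $\Gamma$. The finite Weyl group of
these roots acts transitively on the chambers whose closure contains $\Gamma$. So it has an
element $s$ such that $st$ preserves one of them. The isometry $st$ agrees with $t$ on $E\oplus T$,
and has finite order on $W$.

By the Torelli theorem and the surjectivity of the period map, an isometry preserving a
Hodge structure and a chamber is induced by an automorphism of a K3 surface
\cite[Theorem 7.1]{Ta23}. Here the entropy is $\log\lambda$, and the surface is projective
because $P$ contains a positive vector.
\end{proof}

\subsection{Degree $20$}

\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
Let $\varphi$ be an automorphism of a projective K3 surface with entropy $\log\lambda$.
It has finite order on the transcendental lattice \cite[Chapter 3]{Hu16}, so $S$ divides the
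characteristic polynomial on the Picard lattice. The latter then has rank $20$.
Hence the multiplier $\zeta$ has degree at most $2$, the characteristic polynomial of
$\varphi^*$ is $F$, and \eqref{eq:Sq} holds.

Conversely, assume \eqref{eq:Sq}. Let $l$ be the order of $\zeta$, and take $\Lambda$, $T$ and $W$ as in
Lemma \ref{lem:second}.

Suppose that $l\leq2$. Then $m=0$ and $\eta=1$, so both $W_+$ and $W_-$ are positive, and $V$ has
signature $(3,19)$. As $|S(-\zeta)|$ is a square, the line $W$ contains a vector $w$ with $q(w)=1$.
Put $M=\bZ w$. The reflection in $w$ preserves the K3 lattice $\Lambda_M$. Its product with $t$
acts by $\lambda$ on $E$, and by $\zeta$ on the plane $W_+\oplus W_-$.

Suppose that $l\geq3$. Then $m=1$, and $T$ is a positive definite plane. By \eqref{eq:Sq} and
Proposition \ref{prop:cyc} (ii), there are $w_\pm\in W_\pm$ with $q(w_\pm)=\pm\eta$. The vectors
$(w_+\pm w_-)/2$ are exchanged by $t$, and span an even unimodular lattice $M$ in $W$.
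So $M$ splits off from $\Lambda_M$, and its complement is a $t$-stable K3 lattice in $E\oplus T$.

In both cases we are in the situation of \S\ref{ss:lift}, with no negative definite summand,
and with eigenvalues $\zeta,\bar\zeta$ on the plane orthogonal to $E$. The lattice $P$ is contained in the
lattice $L$ of Lemma \ref{lem:second} (ii). Since $|\det M|\leq2$, we have
\[ Q^2\geq24^{-20}\,|\N_{E/\bQ}\Phi_l(\lambda)|\geq24^{-20}\,|S(\zeta)|. \]
If $c_\eps$ is large enough, Corollary \ref{cor:mean}, applied with $\eps/2$, gives $g\in G$ such that
$gP$ has no short element. Proposition \ref{prop:lift} completes the proof.
\end{proof}

\begin{proposition}\label{prop:four}
If $d=20$ and $|S(1)|=|S(-1)|=4$, then $\lambda$ is not projectively realizable.
\end{proposition}
\begin{proof}
Suppose that $\varphi$ realizes $\lambda$ on a projective surface with Picard lattice $P$.
By \eqref{eq:Sq} the multiplier is $\zeta=\pm1$. So $\varphi^*$ acts by $\zeta$ on the
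transcendental lattice, and hence on $P^\vee/P$. It follows that $|P^\vee/P|$ divides
$[P^\vee:(\varphi^*-\zeta)P^\vee]=|S(\zeta)|=4$. An even positive definite binary lattice has determinant at least $3$, so
the surface is the one with Picard number $20$ and discriminant $4$.
Vinberg \cite{Vi83} showed that the action of its automorphism group on $P$ is, up to finite
index, generated by five reflections. Thus a power of $\varphi^*$ fixes a nonzero vector of $P$.
This is impossible, since $\varphi^*|_P$ has characteristic polynomial $S$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:count}}]
The coefficients of $R$ are $O(A)$. We have $|S(\pm1)|=|R(\pm2)|$ and $|S(\sqrt{-1})|=|R(0)|$.
Prescribing $j$ of the values $R(2),R(-2),R(0)$ leaves $O(A^{10-j})$ polynomials.

(ii) Suppose that \eqref{eq:Pr} holds and $\lambda$ is not projectively realizable.
By Theorem \ref{th:main}, either one of $|R(\pm2)|$ is a square and the other is $\ll A^\eps$,
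or both are twice a square and $|R(0)|\ll A^\eps$. There are $\ll A^{17/2+\eps}$ such $R$.

For the lower bound, take $R=(Y^2-4)(Y^8+R_1)-2Y$ with $R_1\in\bZ[Y]$ of degree $7$. We let
$R_1/A$ range over a small fixed ball around $-\frac12\prod_{i=-3}^{3}(Y-i/2)$. This gives $\gg A^8$
polynomials, with $R(2)=-4$ and $R(-2)=4$. For large $A$, the signs of $R$ alternate along the ten points
$2,\frac74,\frac54,\dots,-\frac54,-\frac74,-2$. So $R$ has nine roots in $(-2,2)$, and the last root
is about $A/2$. By Kronecker's theorem, $R$ is irreducible unless it is divisible by one of finitely
many $\Psi_l$, which excludes $O(A^7)$ choices. Proposition \ref{prop:four} applies to the others.

(i) By (ii) it suffices to count the numbers satisfying \eqref{eq:Pr}. Those for which $|R(2)|$
and $|R(-2)|$ are both squares, or both twice a square, number $O(A^9)$. The polynomials divisible
by some $\Psi_l$ also number $O(A^9)$, so irreducibility may be ignored.

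Write $R=Y^{10}+\sum_{j=0}^9a_j(Y+2)^j$. As $A\to\infty$, the region of the vectors $(a_j/A)_j$ for which $R$
has nine distinct roots in $(-2,2)$ and one in $(2,A+A^{-1}]$ tends to the set $\Omega$ of coefficient vectors of
\[ -s\prod_{i=1}^9(Y-y_i),\qquad 0<s<1,\quad 2>y_1>\dots>y_9>-2. \]
More precisely, it lies within $O(1/A)$ of $\Omega$, and eventually contains each compact subset of $\Omega$.
The set $\Omega$ is nonempty, bounded, open and semialgebraic, and its first coordinate is positive.
Put $a_0=R(-2)=v^2$, and form Riemann sums in the coordinates $(v/\sqrt A,a_1/A,\dots,a_9/A)$.
The number of $R$ with $R(-2)$ a square is then asymptotic to $A^{19/2}$ times the volume of
\[ \{(v,a_1,\dots,a_9)\mid v>0,\ (v^2,a_1,\dots,a_9)\in\Omega\}, \]
which is positive and finite. The same argument applies to $|R(2)|$, and the two counts add up.
\end{proof}

\subsection{Degrees $12$ and $4$}

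\begin{proof}[Proof of Theorem \textup{\ref{th:low}} in degree $12$]
Let $\lambda$ be of degree $12$ and not projectively realizable. By Northcott's theorem it suffices to
bound $\lambda$. Let $\Delta_\pm$ be the squarefree part of $|S(\pm1)|$.

Let $l\in\{1,2,3,4,6\}$, or let $l=15$ if the corresponding sign $\eta$ is $-1$. Every $t$-stable even
unimodular lattice in the space $V$ of Lemma \ref{lem:second} gives a K3 lattice as in \S\ref{ss:lift},
in the following way.
\begin{itemize}
\item If $l\leq2$, then $T$ and $W$ are positive lines. Apply Lemma \ref{lem:seven} to $W$, and enlarge $T$
by adding an even unimodular lattice of signature $(1,1)$, on which $t$ acts as it does on $T$.
\item If $l=3,4,6$, then $T$ has signature $(2,0)$ and exactly one of $W_\pm$ is positive.
Apply Lemma \ref{lem:seven} to that line.
\item If $l=15$, then $T$ has signature $(2,6)$ and both lines are negative, so nothing has to be done.
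\end{itemize}
The projection to $E$ of the sublattice orthogonal to $T$ is unchanged in each case.
\smallskip

\textit{\textup{Claim 1:} We have $\Delta_\pm\ll\lambda^\eps$.}
Take $l=1$ for $\Delta_+$ and $l=2$ for $\Delta_-$, and put $\gamma=2\mu/(1\mp\lambda)$.
By Lemma \ref{lem:second} (i), the form $\beta=\Tr_{E/\bQ}(\gamma x\bar y)+b(w,w')$ is integral on
$\Lambda\cap T^\perp$. The form $\beta-b$ depends only on the $E$-components. Therefore $\beta$ is also integral
on the lattice $P$ of the K3 lattice obtained from $\Lambda$. We have $Q=2^{-6}|S(\pm1)|^{1/2}\geq2^{-6}\Delta_\pm^{1/2}$,
and we may assume that $Q\geq1$.

Let $p$ be an odd prime dividing $\Delta_\pm$. Some prime $\fp\mid p$ of $k$ has $v_\fp(\tau\mp2)$ odd.
Then $v_\fp(\tau^2-4)$ is odd, so $\fp$ is tamely ramified in $E$. At the prime above it, $\fD$ has odd valuation.
So does $\gamma$, because $(1\mp\lambda)^2=\lambda(\tau\mp2)$. Hence this prime contributes to $r_0$ but
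not to $r$, and $r_0/r\geq\Delta_\pm/2$. Theorem \ref{th:mean} gives $g$ with
$\nu(g)\ll\lambda^\eps\Delta_\pm^{-1/2}$, while $\nu(g)\geq1$ by Proposition \ref{prop:lift}.
\smallskip

\textit{\textup{Claim 2:} We have $|\N_{E/\bQ}\Phi_l(\lambda)|\ll\lambda^\eps$ for each $l$ as above.}
In each of the lines making up $W$, choose a vector on which $q$ is a squarefree integer, and let $M$ be
the lattice they span. By Proposition \ref{prop:cyc} (ii) and Claim 1, we have
$|\det M|\ll\Delta_+\Delta_-\ll\lambda^\eps$. If the claim failed, Lemma \ref{lem:second} (ii) and
Corollary \ref{cor:mean} would remove all obstructing roots from the K3 lattice obtained from $\Lambda_M$.
\smallskip

Claim 2 for $l=1,2,3,4,6$ gives $|R(j)|=(\tau-j)\prod_{i=1}^5|j-\tau_i|\ll\lambda^{1/2}$ for $j=0,\pm1,\pm2$.
If $\lambda$ could tend to infinity, then $(\tau_1,\dots,\tau_5)$ would tend to $(2,1,0,-1,-2)$.
At these points $\Psi_{15}=Y^4-Y^3-4Y^2+4Y+1$ takes the values $1,1,1,-5,1$. So for large $\lambda$ we
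would have $\eta=-1$ for $l=15$, and
\[ |\N_{E/\bQ}\Phi_{15}(\lambda)|=\Psi_{15}(\tau)^2\prod_{i=1}^5\Psi_{15}(\tau_i)^2\gg\lambda^8. \]
This contradicts Claim 2.
\end{proof}

In degree $4$ no averaging is needed. A norm estimate in the spirit of \cite{Br20} is enough.

\begin{proof}[Proof of Theorem \textup{\ref{th:low}} in degree $4$]
Suppose that $\lambda$ has degree $4$ and is not projectively realizable. Put $\rho=\tau_1$ and
$B=(\tau^2-4)(4-\rho^2)(\tau-\rho)^2/4$. Apply Proposition \ref{prop:cyc} with $\Phi=\Phi_l$, where $l=11$ or $22$.
Then $T=V_\Phi$ has signature $(2,8)$, and exactly one of $W_\pm$ is positive.
Lemma \ref{lem:seven} gives a K3 lattice as in \S\ref{ss:lift}, which must have an obstructing root $(x,w)$.

By Proposition \ref{prop:cyc} (iv) and (v), the element $y=\mu x\bar x\neq0$ lies in
$\Psi_l(\tau)^2H'(\tau)^{-1}\bZ[\tau]$. Hence $|\N_{k/\bQ}y|\geq|\Psi_l(\tau)\Psi_l(\rho)|/(4B)$.
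By \eqref{eq:root}, the two conjugates of $y$ are negative with sum at least $-1$, so $|\N_{k/\bQ}y|\leq1/4$. Thus
\[ |\Psi_l(\tau)\Psi_l(\rho)|\leq B\qquad(l=11,22). \]
For $Y=X+X^{-1}$ we have $(Y-2)\Psi_{11}(Y)^2=X^{11}+X^{-11}-2$ and $(Y+2)\Psi_{22}(Y)^2=X^{11}+X^{-11}+2$.
The smallest Salem number of degree $4$ is $1.722\ldots$ (see \cite{Mc16}), so $\lambda>1.7$ and $\tau^2>5.2$. We obtain
\[ 4=(2-\rho)\Psi_{11}(\rho)^2+(2+\rho)\Psi_{22}(\rho)^2
\leq B^2\,\frac{(2-\rho)(\tau-2)+(2+\rho)(\tau+2)}{\lambda^{11}-2}=\frac{4B^2(\tau+\rho)}{\lambda^{11}-2}. \]
On the other hand, using $1+u\leq\exp u$ and maximizing the quadratic exponents,
\begin{align*}
B^2(\tau+\rho)&=(\tau^2-4)^2(\tau^2-\rho^2)(1-\rho^2/4)^2(\tau-\rho)^3\\
&\leq(\tau^2-4)^2\tau^5\exp\Bigl(-\frac{\rho^2}2-\frac{3\rho}\tau\Bigr)\\
&\leq\lambda^9(1-\lambda^{-4})^4(1+\lambda^{-2})\exp\Bigl(\frac9{2\tau^2}\Bigr)
\leq\lambda^9\exp\Bigl(\frac1{16}+\frac9{2\tau^2}\Bigr)<2.72\,\lambda^9.
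\end{align*}
Hence $\lambda^9(\lambda^2-2.72)<2$, which is false for $\lambda>1.7$.
\end{proof}

\subsection{The nonprojective case in degree $10$}
We use the following consequence of \cite[Theorem 1.5]{Ta24}. If a Salem number of degree $10$ is
nonprojectively realizable, then there are $l\leq42$ and a prime $p$ dividing the resultant of $S$ and $\Phi_l$,
such that each of $S$ and $\Phi_l$ has an irreducible factor over $\bQ_p$ whose set of roots is closed under
inversion. We call such a factor \textit{symmetric}.
Hypothesis H asserts that finitely many irreducible integer polynomials with positive leading coefficients,
whose product has no fixed prime divisor, take prime values simultaneously at infinitely many positive integers.

\begin{proof}[Proof of Theorem \textup{\ref{th:ten}}]
Let $f=X^5-X-1$, and define the monic quintic $R_0$ by $R_0(X+X^{-1})=-f(X)f(X^{-1})$.
It is the trace polynomial of the separable polynomial $S_0=f\cdot(X^5+X^4-1)$.
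We have $R_0(\pm2)=-1$, and $R_0<0$ on $[-2,2]$. Let $\Theta$ be the set of roots of the $\Psi_l$ with $3\leq l\leq42$.
Take an integer $a>0$ so large that $u(Y)=a(Y^2-4)+1$ is negative on $\Theta$. For positive integers $j$ and $D$ put
\[ R_j=R_0-jD(Y^2-4)u,\qquad S_j(X)=X^5R_j(X+X^{-1}). \]
Then $R_j(\pm2)=-1$, and $R_j$ is negative on $\Theta$, which contains $0$. For large $j$, it is positive somewhere between
each root of $u$ and the nearer one of $\pm2$. So $R_j$ has four roots in $(-2,2)$ and one beyond $2$.
Every $\Psi_l$ of degree at most $4$ has its roots in $\Theta$, so $S_j$ is the minimal polynomial of a Salem number.

For $3\leq l\leq42$, choose a root $\theta$ of $\Psi_l$. Then $R_j(\theta)=R_0(\theta)(1+jD\gamma_l)$, where
$\gamma_l=-(\theta^2-4)u(\theta)/R_0(\theta)$ is totally positive. Let $\Sigma$ be the finite set of primes dividing the
resultant of $S_0$ with one of these $\Phi_l$. We fix $D$ so divisible that the following hold.
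\begin{itemize}
\item Each $D\gamma_l/l$ is an algebraic integer.
\item For $p\in\Sigma$ and all $j$, the polynomial $S_j$ has no symmetric factor over $\bQ_p$.
\end{itemize}
The second property holds once the roots of $S_j$ are $p$-adically close enough to those of $S_0$.
Indeed, the Galois group of $\bQ_p$ preserves the five roots near those of $f$, while inversion exchanges them with the other five.

Let $F_l(j)$ be the norm of $1+jD\gamma_l$ from $\bQ(\gamma_l)$ to $\bQ$. It is an irreducible integer polynomial in $j$, with
positive leading coefficient and constant term $1$, and its values are $1$ modulo $l$.
By Hypothesis H, all the $F_l(j)$ are prime for infinitely many $j$.
For such a $j$, a prime $p$ dividing the resultant of $S_j$ and $\Phi_l$ lies in $\Sigma$ or is $1$ modulo $l$.
In the first case $S_j$ has no symmetric factor over $\bQ_p$. In the second case $\Phi_l$ has none, as it splits into linear factors.
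For $l=1,2$ the resultant is $\pm1$. So the Salem number defined by $S_j$ is not nonprojectively realizable.
\end{proof}

\end{document}
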